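# Generator degrees beyond Hibi rings, and the exact complexity of the level criterion

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Throughout, $K$ is a field. A *generator* of a monomial module is a member of its unique minimal monomial generating set. The *height* of a nonempty finite poset $\Pi$ is the largest number of elements in a chain. The Hibi ring $K[\Pi]$ is the Ehrhart ring of the order polytope of $\Pi$. Our $\Pi$ is $P\setminus\{x_0\}$ in the source paper [M1].

### Previous work

The following are the best results I know. The literature is recalled from memory, and the claims of novelty are relative to it.

* Miyazaki [M1, Theorems 3.9 and 3.12] proved that the generator degrees of the canonical module $\omega$ of $K[\Pi]$ are exactly $r,r+1,\dots,r_{\max}$. Here $r=\operatorname{height}\Pi+1$, and $r_{\max}$ is a maximum over sequences with "condition N". Thus $K[\Pi]$ is level if and only if $r=r_{\max}$. He also characterized Cohen–Macaulay type 2.
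* Page [P] and Miyazaki [M2, M3] extended this analysis to the anticanonical module, to the divisorial powers $\omega^{(e)}$, and to chain polytopes.
* Haase, Kohl and Tsuchiya [HKT] restated the level criterion using weighted digraphs and proved that levelness of Hibi rings is in coNP. They also characterized level alcoved polytopes by a family of Minkowski identities, one for each dilation beyond the codegree.

### Setting

Let $P\subset\mathbb R^n$ be a lattice polytope of positive dimension, presented with integer data as
$$P=\{x: A_0x=b_0,\ Ax\le b\}.$$
We require that no row of $Ax\le b$ be an equality on all of $P$. Redundant rows are allowed. For an integer vector $c$ and $t\in\mathbb R$, put
$$Q_t=\{x:A_0x=tb_0,\ Ax\le tb-c\},\qquad \Omega=\{(x,t):x\in Q_t\}.$$

The lattice points of $\Omega$ span a module $M_c$ over the Ehrhart ring of $P$, graded by $t$. Every divisorial monomial ideal, and hence every divisor class, occurs among the $M_c$. By the Danilov–Stanley theorem, the canonical module is spanned by the relative interior lattice points of the cone over $P$. Thus $\omega=M_{\mathbf 1}$, where $\mathbf 1=(1,\dots,1)$.

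Let $\mu$ and $\tau$ be the smallest and largest $t$-coordinates of vertices of $\Omega$.

An *integral base polytope* is a polytope
$$B(f)=\{x\in\mathbb R^E: x(E)=f(E),\ x(S)\le f(S)\text{ for all }S\subset E\},$$
where $f:2^E\to\mathbb Z$ is submodular, $f(\emptyset)=0$, and $x(S)=\sum_{i\in S}x_i$. It is a product of base polytopes of dimensions $|E_i|-1$ on the blocks $E_i$ of a partition of $E$. We present it by $x(E_i)=f(E_i)$ and $x(S)\le f(S)$ for $\emptyset\ne S\subsetneq E_i$.

### New results

**Theorem A.** Assume one of the following.

* (a) The matrix $\binom{A_0}{A}$ is totally unimodular, and $c$ is arbitrary.
* (b) $P$ is an integral base polytope, and $c=\mathbf 1$.
* (c) $P$ is a chain polytope with its facet presentation, and $c=e\mathbf 1$ with $e\in\mathbb Z$.

Then the generator degrees of $M_c$ are exactly
$$\lceil\mu\rceil,\ \lceil\mu\rceil+1,\ \dots,\ \lceil\tau\rceil .$$
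With $r=\lceil\mu\rceil$, the module is generated in one degree if and only if $\tau\le r$. This is also equivalent to the single identity $Q_{r+1}=Q_r+P$.

The setting of [M1] is the case of (a) in which $P$ is an order polytope and $c=\mathbf 1$. Case (a) covers **every divisor class** of every Hibi ring. It does the same for all lattice alcoved, marked order, Gelfand–Tsetlin, flow and transportation polytopes, and it reduces the family of identities in [HKT] to one. Case (b) covers the canonical modules of **all matroid and polymatroid base rings**. Case (c) is included to show that the same argument recovers the consecutiveness theorem of [M3].

Next we determine exactly for which heights Miyazaki's criterion can be made efficient, assuming $\mathrm P\ne\mathrm{NP}$. In a poset of height 3, call the largest element of a three-element chain a *top* and its smallest element a *bottom*. Call an element *short* if it lies on no three-element chain.

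**Theorem B.**

1. Let $\Pi$ have height 3. Then $K[\Pi]$ is not level if and only if there are a top $y$ and a bottom $x$ such that
   * no $z$ satisfies $x<z<y$, and
   * some path from $y$ to $x$ in the comparability graph has only short interior vertices (possibly none).

   Hence levelness is decidable in polynomial time for height at most 3.
2. For every fixed $h\ge4$, levelness of Hibi rings of posets of height $h$ is **coNP-complete**.

Finally, we pass from type 2 to arbitrary type. Section 3 defines an explicit generator $\nu_0$ and an elementary operation called a *push*.

**Theorem C.** For every Hibi ring and every $c$, each generator of $M_c$ is obtained from $\nu_0$ by a sequence of pushes that passes only through generators. Consequently, for any $k\ge1$, one can decide whether $K[\Pi]$ has type at most $k$, and if so list the generators of $\omega$, in $O(k|\Pi|^3)$ operations.

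## 2. Proof of Theorem A

For $c=\mathbf 1$ and a facet presentation, the $Q_t$ are rescaled adjoint polytopes in the sense of polyhedral adjunction theory [DHNP]. The numbers $\mu$ and $\tau$ are modelled on the $\mathbb Q$-codegree and the nef value of that theory. Decomposing lattice points by total unimodularity is a standard technique, also used in [HKT].

The polyhedron $\Omega$ is nonempty, and its recession cone is the pointed cone $C=\mathbb R_{\ge0}(P\times\{1\})$. Therefore
$$\Omega=\operatorname{conv}(\text{vertices of }\Omega)+C. \tag{1}$$
Each $Q_t$ is compact, and it is nonempty exactly when $t\ge\mu$. Also $Q_t+sP\subset Q_{t+s}$ for $s\ge0$.

**Lemma 1.** For any $P$ and $c$, and any real $t\ge\mu$, we have $Q_t=Q_{t-1}+P$ if and only if $t-1\ge\tau$.

*Proof.* Suppose $t-1\ge\tau$, and let $x\in Q_t$. By (1),
$$(x,t)=(w,s)+(t-s)(p,1)$$
with $(w,s)\in\Omega$, $s\le\tau$ and $p\in P$. Since $t-s\ge1$, we get $x-p\in Q_{t-1}$.

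Now suppose $t-1<\tau$. If $t-1<\mu$, then $Q_{t-1}$ is empty and $Q_t$ is not. So assume $t-1\ge\mu$.

Choose a vertex $(v,\tau)$ of $\Omega$ and a linear functional $\phi$ whose maximum on $\Omega$ is attained only there. Then $\phi(p,1)<0$ for all $p\in P$. Write $\max_{p\in P}\phi(p,1)=-\varepsilon$, with $\varepsilon>0$. The function
$$g(s)=\max_{x\in Q_s}\phi(x,s)\qquad(s\ge\mu)$$
is concave and has its maximum at $\tau$. It is therefore nondecreasing on $[\mu,\tau]$.

Put $s=\min(t,\tau)$, so that $t-1<s\le t$. From $Q_s+(t-s)P\subset Q_t$ we obtain
$$g(t)\ge g(s)-\varepsilon(t-s)>g(t-1)-\varepsilon .$$
But $Q_t=Q_{t-1}+P$ would give $g(t)=g(t-1)-\varepsilon$. ∎

**Lemma 2.** In cases (a), (b) and (c), the following hold for every integer $k$.

* **(I)** $Q_k$ is empty or a lattice polytope.
* **(D)** Every lattice point $x$ of $Q_{k-1}+P$ is a sum of a lattice point of $Q_{k-1}$ and a lattice point of $P$.

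*Proof.* **(a)** Both $Q_k$ and $Q_{k-1}\cap(x-P)$ are bounded and are defined by totally unimodular systems with integer right-hand sides. So their vertices are integral. The second polytope is nonempty when $x\in Q_{k-1}+P$, which gives (D).

**(b)** We use two standard theorems, both found in [F].

* (Fujishige) Let $g:2^E\to\mathbb Z$ satisfy $g(\emptyset)=0$, and suppose $g(S)+g(T)\ge g(S\cap T)+g(S\cup T)$ whenever $S\cap T\neq\emptyset$ and $S\cup T\ne E$. Then $B(g)$, defined by the same formula as above, is empty or an integral base polytope.
* (Edmonds) The intersection of two integral base polytopes in $\mathbb R^E$ is empty or a lattice polytope.

Suppose $Q_k\ne\emptyset$. Then $k\ge0$, because $\Omega\subset C$. On each block $E_i$ define
$$g_i(\emptyset)=0,\qquad g_i(E_i)=kf(E_i),\qquad g_i(S)=kf(S)-1\ \text{ otherwise}.$$
This function satisfies Fujishige's hypothesis, because the four sets involved are proper and nonempty, so the constants cancel. Hence $Q_k=\prod_i B(g_i)$ is an integral base polytope, which proves (I).

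The polytope $x-P$ is the integral base polytope of the function $S\mapsto x(S)+f(E\setminus S)-f(E)$. Edmonds' theorem applied to $Q_{k-1}\cap(x-P)$ gives (D).

**(c)** The chain polytope is defined by $x_v\ge0$ and $x(\gamma)\le1$ for all maximal chains $\gamma$. Its vertices are the indicator vectors of antichains [S]. Thus $Q_k$ is defined by $x_v\ge e$ and $x(\gamma)\le k-e$.

Consider the polytope of pairs $(y,z)$ satisfying
$$z_v-y_v\ge e,\qquad z_v\le y_w\ \ (v\lessdot w),\qquad y_v\ge0\ \ (v\text{ minimal}),\qquad z_v\le k-e\ \ (v\text{ maximal}).$$
Summing along maximal chains shows that $(y,z)\mapsto z-y$ maps it into $Q_k$. The map is onto: given $x$, put $y_v=0$ for minimal $v$, and recursively $z_v=y_v+x_v$ and $y_w=\max_{v\lessdot w}z_v$. The displayed system is totally unimodular, so (I) follows.

For (D), write $x=q+p$ with $q\in Q_{k-1}$ and $p\in P$. The integer vector $\sigma=kb-c-Ax$ satisfies $\sigma\ge b-Ap\ge0$. So the rows with $\sigma_i=0$ are tight at $p$ and cut out a nonempty face of $P$. Let $p'$ be a vertex of that face. Since $b-Ap'$ is a $0/1$ vector, we have $b-Ap'\le\sigma$. This says that $x-p'\in Q_{k-1}$. ∎

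*Proof of Theorem A.* A lattice point of $Q_k$ that is not a generator lies in $Q_{k-j}+jP\subset Q_{k-1}+P$ for some $j\geq1$. Conversely, by (D), no lattice point of $Q_{k-1}+P$ is a generator. So the generators of degree $k$ are exactly the lattice points of
$$Q_k\setminus(Q_{k-1}+P).$$
The set $Q_{k-1}+P$ is convex. By (I), such a lattice point therefore exists if and only if $Q_k\neq Q_{k-1}+P$. By Lemma 1, this happens exactly when $\mu\le k<\tau+1$, that is, when $\lceil\mu\rceil\le k\le\lceil\tau\rceil$. The last assertion of the theorem is Lemma 1 with $t=r+1$. ∎

**Example (algebras of Veronese type).** Let $P=\{x\in\mathbb R^n:0\le x_i\le a_i,\ \sum x_i=s\}$, with $n\ge2$, positive integers $a_i$, and an integer $0<s<\sum a_i$. For $\omega$, the slice $Q_t$ is given by $1\le x_i\le ta_i-1$ and $\sum x_i=ts$.

At a vertex of $\Omega$, either some coordinate meets both of its bounds or every coordinate meets exactly one. In the second case, let $J$ be the set of coordinates at their upper bounds. Solving for $t$ gives
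$$\mu=\max\Big\{\frac2{\min a_i},\ \frac ns,\ \frac n{\sum a_i-s}\Big\},\qquad
\tau=\max\Big\{\frac2{\min a_i},\ \max_{J:\,a(J)\ne s}\frac{n-2|J|}{s-a(J)}\Big\}.$$

**Remark (normality is not enough).** Let $m_1,m_2,m_3$ be squarefree monomials of degree $d\ge3$ in disjoint sets of variables. The Rees algebra of $(m_1,m_2,m_3)$ is a toric domain. It is normal because the associated graded ring is reduced. It is the standard graded quotient of a polynomial ring $S$ by the 2-minors of
$$\begin{pmatrix}X_1&X_2&X_3\\ m_1&m_2&m_3\end{pmatrix}.$$
Its Hilbert–Burch resolution ends in $S(-d-2)\oplus S(-2d-1)$. So $\omega$ has exactly two generators, whose degrees differ by $d-1$. Arbitrarily long gaps therefore occur for general standard graded normal toric rings.

## 3. Hibi rings and the proof of Theorem C

Let $\hat\Pi=\Pi\cup\{\hat0,\hat1\}$, with a new least and a new greatest element. The vector $c$ is now indexed by the covers of $\hat\Pi$. The monomials of $M_c$ are the *labellings*: maps $\nu:\hat\Pi\to\mathbb Z$ with
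$$\nu(\hat0)=0,\qquad \nu(y)-\nu(x)\ge c_{xy}\quad(x\lessdot y).$$
The degree of $\nu$ is $\nu(\hat1)$. A cover is *tight* if equality holds.

Let $D(\nu)$ be the digraph on $\hat\Pi$ with a downward arc along every cover and an upward arc along every tight cover. The next lemma is a form of [M1, Lemmas 3.2 and 3.3].

**Lemma 3.** A labelling $\nu$ is a generator if and only if $\hat1$ is reachable from $\hat0$ in $D(\nu)$. In that case every element is reachable from $\hat0$.

*Proof.* The ring is generated by the indicator functions $1_F$ of the up-sets $F$ with $\hat1\in F$ and $\hat0\notin F$. The function $\nu-1_F$ is a labelling exactly when no tight cover enters $F$ from below. Hence $\nu$ is not a generator exactly when some set containing $\hat0$ but not $\hat1$ has no outgoing arc. Finally, every element is reachable from $\hat1$ by downward arcs. ∎

Let $U_\nu(v)$ consist of $v$ and all elements reached from $v$ by ascending tight covers. For $v\ne\hat0$, the *push of $\nu$ at $v$* is $\nu+1_{U_\nu(v)}$. It is a labelling, because no tight cover leaves $U_\nu(v)$ upward.

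Let $\nu_0(v)$ be the largest $c$-weight of a saturated chain from $\hat0$ to $v$. Then $\nu_0$ is the pointwise least labelling, and it is the only labelling with $U_\nu(\hat0)=\hat\Pi$. It is a generator by Lemma 3.

*Proof of Theorem C.* Let $\nu\ne\nu_0$ be a generator. Starting with $v_0=\hat0$, we choose elements $v_i$ and put
$$W_i=U_\nu(v_0)\cup\dots\cup U_\nu(v_i).$$
If $W_i\ne\hat\Pi$, then by Lemma 3 some arc leaves $W_i$, and this arc must point downward. Let $v_{i+1}$ be its head. The process ends with $W_l=\hat\Pi$ for some $l\ge1$.

Put $S=\hat\Pi\setminus W_{l-1}$ and $\nu'=\nu-1_S$. No $\nu$-tight cover ascends from $W_{l-1}$ into $S$, so $\nu'$ is a labelling. A cover inside $S$ or inside $W_{l-1}$ is tight for $\nu'$ exactly when it is tight for $\nu$. In particular,
$$U_{\nu'}(v_i)\supset U_\nu(v_i)\qquad(i<l).$$

Every element of $S$ is reached from $v_l$ by an ascending $\nu$-tight chain. Such a chain stays in $S$, because it could not leave $W_{l-1}$ after entering it. Moreover, no cover ascending out of $S$ is $\nu'$-tight. Hence $U_{\nu'}(v_l)=S$, and $\nu$ is the push of $\nu'$ at $v_l$.

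Downward arcs do not depend on the labelling. By induction on $i$, all of $W_i$ is therefore reachable from $\hat0$ in $D(\nu')$. So $\nu'$ is a generator. Induction on $\sum_v(\nu(v)-\nu_0(v))$ proves the first assertion.

For the algorithm, take $c=\mathbf 1$ and $N=|\hat\Pi|$. Start from $\nu_0$. For each generator found, form its $N-1$ pushes and keep those that are new and pass the test of Lemma 3. Stop when the list is closed under this operation or has $k+1$ members. By the first assertion, a closed list contains all generators.

Each push and each test costs $O(N^2)$ operations. Lemma 3 shows that the labels of a generator lie in $[0,N-1]$, so looking it up in a prefix tree also costs $O(N^2)$. The total is $O(kN^3)$. ∎

A push changes each difference $\nu(y)-\nu(x)$ by at most 1. We thus get a further strengthening of [M1, Theorem 3.12], which is the case $c=\mathbf 1$, $(x,y)=(\hat0,\hat1)$.

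**Corollary.** For every $c$ and all $x,y\in\hat\Pi$, the values of $\nu(y)-\nu(x)$ on the generators of $M_c$ form an interval of integers.

## 4. Proof of Theorem B

Now $c=\mathbf 1$. The labellings are the strictly increasing maps with $\nu(\hat0)=0$, and the least degree is $\operatorname{height}\Pi+1$. Two comparable elements whose labels differ by 1 always form a tight cover.

### 4.1. Height at most three

In height at most 2, every interval $[x,\hat1]$ with $x\in\Pi$ is pure, so the ring is level by [M1, Corollary 3.10]. Let $\Pi$ have height 3.

**Necessity.** Suppose the ring is not level. By Theorem A it has a generator $\nu$ of degree 5. Take a shortest directed path from $\hat0$ to $\hat1$ in $D(\nu)$. Every element labelled 1 receives an arc from $\hat0$, and every element labelled 4 sends an arc to $\hat1$. So the path has the form
$$\hat0,\ a,\ w_1,\dots,w_l,\ d,\ \hat1,$$
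where $\nu(a)=1$, $\nu(d)=4$, and the labels of the $w_i$ are $2,3,2,3,\dots,2,3$. We have $l\ge4$, since $\Pi$ has no four-element chain. The element $w_2$ is a top, and $w_{l-1}$ is a bottom.

Among $w_2,\dots,w_{l-1}$, each element labelled 2 is minimal in $\Pi$. Otherwise an element labelled 1 below it would shorten the path. Likewise, each element labelled 3 is maximal. So each non-short member of this sequence is a top labelled 3 or a bottom labelled 2.

The sequence starts with a top and ends with a bottom. Hence some top $y$ is followed by a bottom $x$ with only short elements between them in the sequence. Since $\nu(y)-\nu(x)=1$, no $z$ satisfies $x<z<y$.

**Sufficiency.** Take a path as in the statement. Each of its vertices is minimal or maximal in $\Pi$, so it alternates between maximal and minimal elements. Define $\nu(\hat1)=5$, and label $\Pi$ as follows.

* Minimal elements on the path get 2, and maximal elements on the path get 3.
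* All other minimal elements get 1, and the remaining maximal elements get 4.
* A *middle* element, meaning one that is neither minimal nor maximal, gets 3 if it lies above $x$, and 2 otherwise.

We check that $\nu$ is strictly increasing. This is clear for a minimal element below a maximal one. Middle elements are pairwise incomparable. An element of $\Pi$ below a middle element $z$ is a bottom. It is either off the path and labelled 1, or it is $x$, in which case $\nu(z)=3$. An element of $\Pi$ above $z$ is a top. It is either off the path and labelled 4, or it is $y$, in which case $z\not>x$ and $\nu(z)=2$.

A three-element chain ending at $y$ must have labels $1,2,3$, and one starting at $x$ must have labels $2,3,4$. Together with the given path, these chains connect $\hat0$ to $\hat1$ by tight covers. So $\nu$ is a generator of degree $5>4$, and the ring is not level.

The criterion can be checked by one graph search for each pair $(x,y)$. This proves part 1.

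### 4.2. Height at least four

Membership in coNP is due to [HKT]. It also follows from Theorem A and Lemma 3, since a generator of degree $r+1$ certifies non-levelness.

Adjoining a new least element to $\Pi$ raises the height by one and adjoins a polynomial variable to $K[\Pi]$. This does not affect levelness, so it suffices to prove hardness for $h=4$. The reduction is in the spirit of the known hardness proofs for paths with forbidden pairs and for induced paths through prescribed vertices, such as [B].

**Step 1: a selection problem.** Satisfiability is NP-complete for CNF formulas in which each variable occurs at most three times [T]. After repeatedly eliminating variables that occur with only one sign, each literal occurs at most twice. Let $\Phi$ be a formula with this last property, with at least one clause and no empty clause.

We build two lists of pairwise disjoint sets, called *layers*. Their elements are called *options*.

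* The list $\mathcal A_1,\dots,\mathcal A_m$ has a layer $\{u_o,s_o\}$ for each occurrence $o$ of a literal. Occurrences of the same literal are listed consecutively.
* The list $\mathcal B_1,\dots,\mathcal B_n$ has a layer $\{e_o:o\text{ is an occurrence in }\kappa\}$ for each clause $\kappa$, and a layer $\{f_v,f_{\neg v}\}$ for each variable $v$.

Declare that $e_o$ *conflicts* with $s_o$, and that $f_\lambda$ conflicts with $u_o$ whenever $o$ is an occurrence of the literal $\lambda$. Then:

$(*)$ The options conflicting with any given option lie in one layer or in two consecutive layers of the other list.

A *selection* is a conflict-free choice of one option from each layer. We claim that a selection exists if and only if $\Phi$ is satisfiable.

Given a selection, declare $\lambda$ false when $f_\lambda$ is chosen. Each clause has a chosen option $e_o$. Then $s_o$ is not chosen, so $u_o$ is chosen, and so the literal at $o$ is true.

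Conversely, given a satisfying assignment, choose $f_\lambda$ for the false literals, $u_o$ for the true occurrences and $s_o$ for the false occurrences. In each clause, choose $e_o$ for one true occurrence.

**Step 2: the poset.** Define a poset $\Gamma$ of height 2. Its minimal elements are $\alpha_0,\dots,\alpha_m,p,p'$ and the $\mathcal B$-options. Its maximal elements are $\beta_0,\dots,\beta_n,q,q'$ and the $\mathcal A$-options. The relations are:

* $\alpha_{i-1},\alpha_i<a$ for $a\in\mathcal A_i$;
* $b<\beta_{j-1},\beta_j$ for $b\in\mathcal B_j$;
* $b<a$ whenever the $\mathcal B$-option $b$ conflicts with the $\mathcal A$-option $a$;
* $\alpha_i<\beta_j$ for all $i,j$;
* $p<q$, $\ \alpha_0<q$, $\ p'<q'$, $\ p'<\beta_n$.

The poset $\hat\Gamma$ is graded, with rank function $\rho$ taking the values $0,1,2,3$. Obtain $\Pi$ from $\Gamma$ by subdividing three covers,
$$p<z_1<q,\qquad \alpha_m<z_2<\beta_0,\qquad p'<z_3<q',$$
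and adding a disjoint four-element chain.

The poset $\Pi$ has height 4 and is constructed in polynomial time. It remains to show that a selection exists if and only if $\omega$ has a generator of degree at least 6.

**Step 3: a selection gives a generator.** Label the extra chain $1,2,3,4$, and label the other elements as follows.

| Label | Elements |
|---|---|
| 1 | $p$ |
| 2 | $z_1$, all $\alpha_i$, unchosen $\mathcal B$-options |
| 3 | $q$, $z_2$, $p'$, all chosen options |
| 4 | $z_3$, all $\beta_j$, unchosen $\mathcal A$-options |
| 5 | $q'$ |
| 6 | $\hat1$ |

This map is strictly increasing, because two conflicting options are never both chosen. Let $a_i\in\mathcal A_i$ and $b_j\in\mathcal B_j$ be the chosen options. Every cover on the path
$$\hat0,p,z_1,q,\alpha_0,a_1,\alpha_1,\dots,a_m,\alpha_m,z_2,\beta_0,b_1,\beta_1,\dots,b_n,\beta_n,p',z_3,q',\hat1$$
is tight. By Lemma 3, the labelling is a generator of degree 6.

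**Step 4: a generator gives a selection.** Let $\nu$ be a generator of degree at least 6. Take a simple directed path $W$ from $\hat0$ to $\hat1$ in $D(\nu)$. It cannot run through the extra chain, since that would give degree 5. So we may regard $W$ as a path in the Hasse diagram of $\hat\Gamma$, counting each subdivided cover as one step.

The function $\delta=\nu-\rho$ is weakly order-preserving on $\hat\Gamma$, with $\delta(\hat0)=0$ and $\delta(\hat1)\ge3$. Along $W$:

* a downward step does not increase $\delta$;
* an ordinary upward step leaves $\delta$ unchanged;
* an upward step along a subdivided cover increases $\delta$ by exactly 1.

Hence $W$ ascends all three subdivided covers, and $\delta$ is unchanged on every other step.

The only neighbours of $p$ are $\hat0$ and $q$, and those of $q$ are $p$, $\alpha_0$ and $\hat1$. So $W$ begins $\hat0,p,q,\alpha_0$. Symmetrically, it ends $\beta_n,p',q',\hat1$. It therefore contains

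* a subpath $L$ from $\alpha_0$ to $\alpha_m$ on which $\delta=1$, and
* a subpath $H$ from $\beta_0$ to $\beta_n$ on which $\delta=2$.

Both subpaths consist only of $\alpha$'s, $\beta$'s and options.

*Claim.* If $L$ contains no $\beta$, then $L$ meets every $\mathcal A_i$, and $H$ contains no $\alpha$.

Suppose $L$ misses $\mathcal A_i$. Call $\alpha_j$ and the elements of $\mathcal A_j$ *left* if $j<i$. Call $\alpha_j$ for $j\ge i$, and the elements of $\mathcal A_j$ for $j>i$, *right*. Every vertex of $L$ is left, right or a $\mathcal B$-option. No left element is adjacent to a right one, and no two $\mathcal B$-options are adjacent. By $(*)$, no $\mathcal B$-option is adjacent to both a left and a right element. So $L$ cannot join $\alpha_0$ to $\alpha_m$, a contradiction.

Thus $L$ meets every $\mathcal A_i$. Each $\alpha_j$ then lies below an element of $L$, so $\delta(\alpha_j)\le1$ and $\alpha_j\notin H$. This proves the claim.

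Symmetrically, if $H$ contains no $\alpha$, then $H$ meets every $\mathcal B_j$, and $L$ contains no $\beta$.

At least one of these two hypotheses holds. Otherwise there would be $\alpha_i\in H$ and $\beta_j\in L$, and the relation $\alpha_i<\beta_j$ would give $2=\delta(\alpha_i)\le\delta(\beta_j)=1$. Each hypothesis implies the other, so both hold.

We can therefore choose an option on $L$ from each $\mathcal A_i$ and an option on $H$ from each $\mathcal B_j$. A conflict between chosen options would be a relation $b<a$ with $\delta(b)=2$ and $\delta(a)=1$, which is impossible. So these options form a selection.

Hence $K[\Pi]$ is level if and only if $\Phi$ is unsatisfiable. This completes the proof of Theorem B. ∎
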